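\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}[theo]{Lemma}
\newtheorem{cy}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{remark}[theo]{Remark}
\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newcommand{\Wr}{\mathbin{\mathrm{Wr}}}
\newcommand{\num}[1]{\underline{#1}}

\begin{document}
\title{Higman embeddings for groups of arbitrary finite exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\B_n$ be the variety of groups with the identity $x^n=1$. Olshanskii proved Higman's embedding theorem in $\B_n$ for sufficiently large odd $n$. We remove both restrictions on $n$ at the cost of an absolute constant factor: for every $n\ge1$, a finitely generated group from $\B_n$ is recursively presented if and only if it is a subgroup of a group finitely presented in $\B_{1995n}$. We also prove Higman's theorem, with no change of the variety, in the products $\B_e\B_n$, where $e$ is arbitrary and $n$ is a large odd number other than a prime or three times a prime. In particular, it holds in infinitely many non-locally-finite varieties of even exponent.
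\end{abstract}

{\bf Key words:} recursively presented group, Burnside variety, product of varieties, wreath product, counter machine

{\bf AMS Mathematical Subject Classification:} 20F05, 20F50, 20E10, 20E22, 20F10

\section{Introduction}

By a theorem of G. Higman \cite{H}, the finitely generated subgroups of finitely presented groups are exactly the finitely generated recursively presented groups. O. Kharlampovich \cite{Kh} asked whether this remains true inside the Burnside variety $\B_n$ when $n$ is large. For odd $n$ the problem had been posed by S.V. Ivanov \cite[Problem 12.32]{KT}. A.Yu. Olshanskii \cite{O} gave a positive answer for all sufficiently large odd $n$. His theorem does not apply to any group containing an involution. We know of no earlier embedding theorem of this kind for groups of even exponent, even one that allows the exponent to grow.

We say that a group has \emph{exponent $n$} if it belongs to $\B_n$. The free group of rank $r$ in $\B_n$ is denoted by $B(r,n)$. A group is \emph{finitely presented in a variety} $\mathcal U$ if it is the largest quotient lying in $\mathcal U$ of some finitely presented group $\Pi$. For $\mathcal U=\B_n$ this quotient is $\Pi/\Pi^n$. The \emph{product} $\V\B_n$ consists of the groups $G$ with $G^n\in\V$.

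Call an integer $k$ \emph{admissible} if $k=qm$, where $q\ge3$ and either $m\ge665$ is odd or $m=2^{48}$. Thus $1995$ and $2^{50}$ are admissible. So is every sufficiently large integer that is neither a prime nor twice a prime.

\begin{theo}\label{main}
Let $n\ge1$ be arbitrary and let $k$ be admissible. A finitely generated group $G$ of exponent $n$ is recursively presented if and only if it is a subgroup of a group $H$ finitely presented in $\B_{kn}$.
\end{theo}

So Higman's theorem holds in the class of all groups of finite exponent. Taking $k=2^{50}$, we see that it also holds in the class of $2$-groups of finite exponent. In the next theorem the variety does not change.

\begin{theo}\label{exact}
There is a constant $n_0$ with the following property. Let $n\ge n_0$ be odd and neither a prime nor three times a prime. Let $e\ge1$ be arbitrary, and let $\V\subseteq\B_e$ be a variety given by a recursively enumerable set of identities, for instance $\V=\B_e$. Then the following are equivalent for a finitely generated group $G\in\V\B_n$:
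\begin{itemize}
\item[(1)] $G$ is recursively presented;
\item[(2)] $G$ is a subgroup of a group finitely presented in $\V\B_n$;
\item[(3)] $G$ is a subgroup of a group finitely presented in $\B_{en}$.
\end{itemize}
\end{theo}

For these $n$, the theorem of \cite{O} is the case $e=1$, and we use that case in the proof of Theorem \ref{exact}. The proof of Theorem \ref{main} does not depend on \cite{O}.

We do not prove Higman's theorem in $\B_n$ itself for even $n$. Our embeddings are verified in wreath products, which multiply exponents, so the method cannot give $k=1$. A related difficulty in even exponent is pointed out at the end of \cite{I}.

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. The unrestricted wreath product $D\Wr Q$ is $D^Q\rtimes Q$, where $(gfg^{-1})(x)=f(xg)$ for $g\in Q$. Elements of $D$ are identified with constant functions. For $g\in D$, we denote by $\delta(g)$ the function equal to $g$ at $1\in Q$ and trivial elsewhere. If $P$ acts on a set $V$, then $g_v\in G^V\rtimes P$ is the copy of $g\in G$ in the coordinate $v$, so that $(g_v)^x=g_{vx}$ for $x\in P$.

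\begin{cy}\label{univ}
Let $c=1330\cdot1995$. For every $n\ge1$ there is a group, finitely presented in $\B_{cn}$, that contains every group of exponent $n$ given by countably many generators and a recursively enumerable set of relations.
\end{cy}

\begin{proof}
The presentations in question can be listed effectively as presentations in $\B_n$. Hence the restricted direct product $G$ of all these groups has a recursively enumerable presentation $\langle g_0,g_1,\dots\mid R\rangle$. We first embed $G$ in a finitely generated group, following the idea of \cite{NN}.

Let $U$ be a finite elementary abelian $2$-group with a subset $\Sigma$ of cardinality $n$. The group $Y=(G^U\rtimes U)\Wr B(2,665)$ has exponent $1330n$. Take a computable sequence of words $x_j$ representing distinct elements of $B(2,665)$, for example the numerals of Subsection \ref{numerals}. Put $h(x_j)=(g_j)_0$, and let $h$ be trivial elsewhere. Since $g_j^n=1$,
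$$w_j:=\prod_{b\in\Sigma}[x_jhx_j^{-1},\delta(b)]=\delta\Big(\prod_{b\in\Sigma}(g_j)_b\Big).$$
So $g_j\mapsto w_j$ embeds $G$ in $Y$, and the $w_j$ are computable words in finitely many elements of $Y$. Let $G_1$ be the group presented in $\B_{1330n}$ by these finitely many generators and the relators $u(w_0,w_1,\dots)$, $u\in R$. The embedding $G\to Y$ factors through $G_1$. It remains to apply Theorem \ref{main} to $G_1$.
\end{proof}

The next two statements are proved at the end of the paper. The first gives our embedding the two additional properties established in \cite{O} for odd exponents. The second concerns the finitely generated case of a question of V.N. Remeslennikov (cf.\ \cite[Problem 5.46]{KT}).

\begin{prop}\label{cep}
The embedding in Theorem \ref{main} can be chosen so that every normal subgroup of $G$ is the intersection of $G$ with a normal subgroup of $H$, and elements of $G$ conjugate in $H$ are conjugate in $G$.
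\end{prop}

\begin{prop}\label{solv}
Every finitely generated recursively presented solvable group of derived length $l$ embeds in a group finitely presented in the variety of solvable groups of derived length at most $l+3$.
\end{prop}

Let us outline the proofs. Given $G=\langle A\mid R\rangle$, we construct a finitely presented group $\Pi$ together with a homomorphism to an explicit wreath product $W$ of the required exponent. The relations of $G$ are deduced from those of $\Pi$ and the Burnside identity. The homomorphism to $W$ shows that $G$ does not collapse, so no diagrams over Burnside groups are needed.

In Section \ref{mach}, the words of $R$ are printed by a counter machine whose counters hold elements of a free Burnside group. Counter machines were simulated in groups with identities by Kharlampovich and M. Sapir in their work on the word problem \cite{Kh,Sa,KMS}. The idea of storing data by means of injective endomorphisms of a free Burnside group is used in \cite{O}. In Section \ref{groups}, we regard the output of the machine as a function of the starting configuration. This function satisfies finitely many equations, each holding along a finitely generated subgroup. We turn them into finitely many relations that make every $u\in R$ commute with certain elements of $\Pi$.

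In Section \ref{burn}, these elements move one copy of $G$ to other copies. Hence $u$ takes the same value in $N$ commuting copies, and its value in the diagonal copy is an $N$-th power. This step replaces Higman's ``rope trick''.

\section{Machines}\label{mach}

\subsection{Numerals}\label{numerals}

In Sections \ref{mach} and \ref{groups}, $B$ is a finitely generated group with an injective endomorphism $\psi$ and an element $o\notin\psi(B)$.

One may take $B=B(2,m)$ if $m\ge665$ is odd or $m=2^{48}$. Indeed, $B(\infty,m)$ embeds in $B(2,m)$, by V.L. Shirvanyan \cite{Sh} in the first case and by Ivanov and Olshanskii \cite{IO} in the second. The composition $B(2,m)\to B(\infty,m)\to B(2,m)$ is then injective and not surjective. This is the only fact about Burnside groups used for Theorem \ref{main}.

The elements $\num j=\psi^j(o)$, $j\ge0$, are called \emph{numerals}. Since $\psi$ is injective and $o\notin\psi(B)$, they are pairwise distinct, and $\psi(x)$ is a numeral if and only if $x$ is.

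\subsection{A counter machine}

Let $R$ be a recursively enumerable set of group words in a finite alphabet $C$. We may assume that $R$ contains the empty word. Take a computable list $w_0,w_1,\dots$ of $R$ in which every word occurs infinitely often. Let $u_j=w_j$ if $|w_j|\le j$, and let $u_j$ be empty otherwise. Then $R=\{u_j\mid j\ge0\}$.

Let $\ell(j,t)$ be the $t$-th letter of $u_j$ from the right if $1\le t\le|u_j|$, and let $\ell(j,t)=1$ otherwise. This is a total recursive function with values in $C^{\pm1}\cup\{1\}$, and
\begin{equation}\label{uj}
u_j=\ell(j,j)\,\ell(j,j-1)\cdots\ell(j,1).
\end{equation}

A \emph{counter machine} has $\nu$ counters holding non-negative integers and a finite set $S$ of states. Every non-final state $\sigma$ carries exactly one instruction, of one of three types:
\begin{itemize}
\item[(a)] go to $\tau$;
\item[(b)] add $1$ to counter $i$ and go to $\tau$;
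\item[(c)] if counter $i$ is zero, go to $\tau$; otherwise subtract $1$ from it and go to $\tau'$.
\end{itemize}
Such machines compute all recursive functions \cite[Chapter 11]{M}, and they can copy and clear counters. So there is a machine with an initial state $\iota$ and final states $\phi_c$, $c\in C^{\pm1}\cup\{1\}$, which for all $j,t$ takes
$$(\iota;j,t,0,\dots,0)\quad\text{to}\quad(\phi_{\ell(j,t)};j,t,0,\dots,0).$$

We make two adjustments. First, the program starts by moving the content of counter $1$ to a spare counter and back, and then does the same for counter $2$. Thus a final state cannot be reached from $\iota$ without finding each of these two counters equal to zero at some moment. Second, inserting instructions of type (a), we assume that always $\tau,\tau'\ne\sigma$.

\subsection{The machine $\mathbf M$}

We now run this program with elements of $B$ in the counters. A \emph{configuration} of $\mathbf M$ is a pair $(\sigma;x)$ with $\sigma\in S$ and $x\in B^\nu$. A \emph{rule} is a family of labeled transitions
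\begin{equation}\label{rule}
(\sigma;\alpha(v))\xrightarrow{\ c\ }(\tau;\beta(v)),\qquad v=(v_1,\dots,v_\nu)\in B^\nu .
\end{equation}
The instructions give the following rules with label $c=1$.
\begin{itemize}
\item[(a)] $\alpha(v)=\beta(v)=v$.
\item[(b)] $\alpha(v)=v$, and $\beta(v)$ is $v$ with $v_i$ replaced by $\psi(v_i)$.
\item[(c)] In the rule leading to $\tau$, both $\alpha(v)$ and $\beta(v)$ are $v$ with $v_i$ replaced by $o$. In the rule leading to $\tau'$, $\alpha(v)$ is $v$ with $v_i$ replaced by $\psi(v_i)$, and $\beta(v)=v$.
\end{itemize}
For every $c\in C^{\pm1}\cup\{1\}$ we add the \emph{printing rule}
$$(\phi_c;v_1,\psi(v_2),o,\dots,o)\xrightarrow{\ c\ }(\iota;v_1,v_2,o,\dots,o).$$

Since $\psi$ is injective and $o\notin\psi(B)$, at most one transition starts at any configuration. So each configuration $(\sigma;x)$ starts a unique maximal computation, finite or infinite. Let $w(\sigma;x)$ be the word formed by its labels, with the labels $1$ omitted.

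\begin{lm}\label{out}
(1) The word $w(\sigma;x)$ is finite for every configuration.

(2) For every $x\in B$, the word $w(\iota;x,o,\dots,o)$ is empty. The word $w(\iota;x,x,o,\dots,o)$ is $u_j$ if $x=\num j$, and is empty if $x$ is not a numeral.
\end{lm}

\begin{proof}
Start at $(\iota;x_1,x_2,o,\dots,o)$. If $x_1$ or $x_2$ is not a numeral, then the corresponding counter never holds a numeral, and so never holds $o$. Hence no final state is reached and nothing is printed.

If $x_1=\num j$ and $x_2=\num t$, then $\mathbf M$ imitates the ordinary machine and reaches $(\phi_{\ell(j,t)};\num j,\num t,o,\dots,o)$. For $t=0$ it stops there. For $t>0$ it prints $\ell(j,t)$ and passes to $(\iota;\num j,\num{t-1},o,\dots,o)$. So printing rules are applied exactly $t$ times, and (2) follows from (\ref{uj}).

Any computation arrives at a configuration of the form just considered after its first printing rule, if there is one. This proves (1).
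\end{proof}

\section{Groups related to the machine $\mathbf M$}\label{groups}

Let $D=D_0\rtimes L$ be a semidirect product, with the retraction $g\mapsto\bar g$ onto $L$. Only the case $L=1$ is needed for Theorem \ref{main}. For a group $Q$, put
$$W=D_0^Q\rtimes(L\times Q)\le D\Wr Q,$$
where $L$ consists of constant functions. This subgroup contains all constant functions.

\begin{lm}\label{key}
Let $C$ be a finite family of elements of $D$, and let $R$ be a recursively enumerable set of words in $C$ that are trivial in $D$. Let $(s_i,y_i)$ be finitely many pairs of elements of $D_0$ such that
\begin{equation}\label{hyp}
[s_i,L]=[y_i,L]=[y_i,C]=1.
\end{equation}
Let $Z$ be the subgroup generated by the commutators $[s_i,y_i]$. Then, for some finite direct power $Q$ of $B$, there are a finitely presented group $\Pi$, a homomorphism $\pi:\Pi\to W$, and elements $\mathbf c$ $(c\in C)$ and $\zeta_z$ $(z\in Z)$ of $\Pi$ such that
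$$\pi(\mathbf c)=c,\qquad\pi(\zeta_z)=\delta(z),\qquad[u(\mathbf c),\zeta_z]=1\quad(u\in R,\ z\in Z).$$
\end{lm}

\begin{proof}
{\bf 1. The equations.} Let $\mathbf M$ be the machine constructed for $R$. For $\sigma\in S$, define $f_\sigma:B^\nu\to D_0$ by $f_\sigma(x)=w\bar w^{-1}$, where $w$ is the value in $D$ of the word $w(\sigma;x)$. By (\ref{hyp}), the values of $f_\sigma$ commute with every $y_i$.

For each rule (\ref{rule}) we have $w(\sigma;\alpha(v))=c\,w(\tau;\beta(v))$, and therefore
\begin{equation}\label{e1}
f_\sigma(\alpha(v))^{-1}\,c\,f_\tau(\beta(v))=\bar c\qquad(v\in B^\nu).
\end{equation}
Lemma \ref{out}(2) gives two more equations,
\begin{equation}\label{e2}
f_\iota(\alpha(v))=1\qquad(v\in B^\nu),
\end{equation}
one with $\alpha(v)=(v_1,o,\dots,o)$ and one with $\alpha(v)=(v_1,v_1,o,\dots,o)$. In these two we set $\sigma=\iota$. Below, $E$ runs over the finite set of equations (\ref{e1}) and (\ref{e2}).

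Every coordinate of $\alpha(v)$ has the form $v_j$, $\psi(v_j)$ or $o$. Replacing each $o$ by $1$ gives an endomorphism $\alpha_0$ of $B^\nu$ with $\alpha(v)=\alpha_0(v)\alpha(1)$. Define $\beta_0$ in the same way.

Choose an epimorphism $F\to B$ with $F$ free of finite rank. Lift $\psi$ to an endomorphism of $F$, and $o$ to an element of $F$. The same formulas then define numerals in $F$ and maps $\alpha,\beta,\alpha_0,\beta_0$ on $F^\nu$.

\medskip
{\bf 2. The presentation.} Put
$$\tilde Q=\prod_{\sigma\in S\cup\{*\}}F^\nu,\qquad Q=\prod_{\sigma\in S\cup\{*\}}B^\nu,$$
where $*$ is an extra index. For each $E$, define a homomorphism $\gamma_E:F^\nu\to\tilde Q$ as follows. The $*$-component of $\gamma_E(v)$ is $v$, and its $\sigma$-component is $\alpha_0(v)$. In case (\ref{e1}), its $\tau$-component is $\beta_0(v)$; recall that $\tau\ne\sigma$. All other components are trivial.

The group $\Pi$ is generated by $\tilde Q$ and the letters $\mathbf f_\sigma$, $\mathbf c$, $\eta_i$, $\mu_{E,i}$, $\zeta_i$. Write $\mathbf f_\sigma[x]=x\mathbf f_\sigma x^{-1}$, where $x\in F^\nu$ is placed in the $\sigma$-factor of $\tilde Q$. In the cases (\ref{e1}) and (\ref{e2}), respectively, put
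$$r_E(v)=\mathbf f_\sigma[\alpha(v)]^{-1}\,\mathbf c\,\mathbf f_\tau[\beta(v)]\qquad\text{and}\qquad r_E(v)=\mathbf f_\iota[\alpha(v)].$$
Here $\mathbf c$ is a generator, the inverse of one, or $1$, according to the label of the rule. The defining relations of $\Pi$ are those of $\tilde Q$ and the following.
\begin{itemize}
\item[(R1)] Each $\mathbf c$ commutes with $\tilde Q$. Each $\mathbf f_\sigma$ commutes with all factors of $\tilde Q$ other than the $\sigma$-factor.
\item[(R2)] Each $\eta_i$ commutes with all $\mathbf c$, all $\mathbf f_\sigma$, and all factors of $\tilde Q$ other than the $*$-factor.
\item[(R3)] Each $\mu_{E,i}$ commutes with $\gamma_E(F^\nu)$ and with $r_E(1)$.
\item[(R4)] $[\mu_{E,i},\eta_i]=\zeta_i$ for all $E$ and $i$.
\end{itemize}
The subgroups occurring here are finitely generated, so $\Pi$ is finitely presented.

\medskip
{\bf 3. Consequences of the relations.} By (R1),
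$$\gamma_E(v)\,r_E(1)\,\gamma_E(v)^{-1}=r_E(v)\qquad(v\in F^\nu).$$
So $r_E(v)$ commutes with $\mu_{E,i}$ by (R3). It commutes with $\eta_i$ by (R2). By (R4), every $r_E(v)$ therefore commutes with every $\zeta_i$.

Consider the computation from $(\iota;\num j,\num j,o,\dots,o)$ to $(\iota;\num j,o,\dots,o)$. Each of its transitions is an instance of a rule with $v$ a tuple of numerals, and so can be read in $F$ as well. The product of the corresponding elements $r_E(v)$ telescopes to
$$\mathbf f_\iota[\num j,\num j,o,\dots,o]^{-1}\;u_j(\mathbf c)\;\mathbf f_\iota[\num j,o,\dots,o].$$
The two outer factors are of the form $r_E(v)^{\pm1}$ for the equations (\ref{e2}). Hence $u_j(\mathbf c)$ commutes with every $\zeta_i$.

\medskip
{\bf 4. The homomorphism.} Let $\pi$ be the natural map $\tilde Q\to Q$ on $\tilde Q$, and put $\Gamma_E=\pi\gamma_E(F^\nu)$. Set $\pi(\mathbf c)=c$ and $\pi(\zeta_i)=\delta([s_i,y_i])$. For $x\in Q$, set $\pi(\mathbf f_\sigma)(x)=f_\sigma(x_\sigma)$ and
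$$\pi(\eta_i)(x)=\begin{cases}y_i,&x_*=1,\\1,&x_*\ne1,\end{cases}
\qquad
\pi(\mu_{E,i})(x)=\begin{cases}s_i,&x\in\Gamma_E,\\1,&x\notin\Gamma_E.\end{cases}$$

Relations (R1) and (R2) are preserved, because $\pi(\mathbf f_\sigma)$ depends only on $x_\sigma$, the function $\pi(\eta_i)$ depends only on $x_*$, and $y_i$ commutes with $C$ and with the values of $f_\sigma$.

The function $\pi(\mu_{E,i})$ is invariant under $\Gamma_E$. The value of $\pi(r_E(1))$ at the point $\pi\gamma_E(v)$ is the left-hand side of the equation $E$ at the image of $v$ in $B^\nu$. This value lies in $L$, and so commutes with $s_i$. Thus (R3) is preserved.

Finally, $1$ is the only element $x\in\Gamma_E$ with $x_*=1$, which gives (R4).

For $z\in Z$, write $z$ as a word in the $[s_i,y_i]$, and let $\zeta_z$ be the same word in the $\zeta_i$. These elements have the required properties.
\end{proof}

\begin{remark}\label{add}\rm
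The conclusion of Lemma \ref{key} survives if we add to $\Pi$ finitely many generators with prescribed images in $W$, and finitely many relations that are preserved by $\pi$.
\end{remark}

\section{Burnside relations}\label{burn}

\subsection{Unitriangular groups}\label{ut}

Let $V=V_1\oplus\dots\oplus V_r$ be a finite vector space over $\mathbb F_p$, with linear maps acting on the right. For $i<j$ and a linear map $\lambda:V_i\to V_j$, let $e_{ij}(\lambda)$ be the transformation that adds $v_i\lambda$ to $v_j$. If $V_i=\mathbb F_p$, we identify $\lambda$ with a vector of $V_j$. Let $P$ be the group generated by all these transformations. Then
$$[e_{ij}(\lambda),e_{jl}(\lambda')]=e_{il}(\lambda\lambda').$$
Every $g\in P$ satisfies $(g-1)^r=0$. So $P$ has exponent $q$ whenever $q\ge r$ is a power of $p$.

\subsection{Groups of exponent $n$}\label{first}

\begin{lm}\label{emb1}
Let $G=\langle A\mid R\rangle\in\B_n$, with $A$ finite and $R$ recursively enumerable. Let $k$ be admissible and $N=kn$. Then $G$ embeds in $\Pi/\Pi^N$ for some finitely presented group $\Pi$.
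\end{lm}

\begin{proof}
Write $k=qm$ as in the definition of admissibility, and take $B=B(2,m)$. Since $q\ge3$, it is divisible by a power, at least $3$, of some prime $p$. Let $U=\mathbb F_p^N$ and fix a subset $\Sigma\subseteq U$ of cardinality $N$.

Let $V=\mathbb F_p\oplus\mathbb F_p\oplus U$, and let $P$ be the corresponding group from Subsection \ref{ut}. It has exponent $q$. Put $D=G^V\rtimes P$ and $L=1$. Then $W=D\Wr Q$ has exponent $nqm=N$.

For $b\in U$, abbreviate $g_{(1,0,b)}$ to $g_b$. Apply Lemma \ref{key} to the family $(a_0)_{a\in A}$, the set $R$, and the pairs $(e_{12}(1),e_{23}(b))$, $b\in U$. Condition (\ref{hyp}) holds because $e_{23}(b)$ fixes $(1,0,0)$. The commutator of the pair is $e_{13}(b)$, which conjugates $g_0$ to $g_b$. We obtain elements $\mathbf a,\zeta_b\in\Pi$ with
$$\pi(\mathbf a)=a_0,\qquad\pi(\zeta_b)=\delta(e_{13}(b)),\qquad[u(\mathbf a),\zeta_b]=1\quad(u\in R).$$

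Add generators $\mathbf d_{a,b}$ with $\pi(\mathbf d_{a,b})=\delta(a_b)$, and put $\mathbf h_a=\mathbf a\,\mathbf d_{a,0}^{-1}$. The function $\pi(\mathbf h_a)$ is trivial at the point $1$. So, by Remark \ref{add}, we may impose the relations
$$[\mathbf h_a,\zeta_b]=[\mathbf h_a,\mathbf d_{a',b}]=1,\qquad
\mathbf d_{a,0}^{\zeta_b}=\mathbf d_{a,b},\qquad
[\mathbf d_{a,b},\mathbf d_{a',b'}]=1\quad(b\ne b').$$

Let $u\in R$, and write $\mathbf d_b$ for the family $(\mathbf d_{a,b})_{a\in A}$. We have $u(\mathbf a)=u(\mathbf h)u(\mathbf d_0)$. Both $u(\mathbf a)$ and $u(\mathbf h)$ commute with $\zeta_b$, whence
$$u(\mathbf d_b)=u(\mathbf d_0)^{\zeta_b}=u(\mathbf d_0).$$
For $\hat a=\prod_{b\in\Sigma}\mathbf d_{a,b}$ this gives
$$u(\hat a)=\prod_{b\in\Sigma}u(\mathbf d_b)=u(\mathbf d_0)^N .$$
Thus $a\mapsto\hat a$ defines a homomorphism $G\to\Pi/\Pi^N$. Since $W\in\B_N$, the map $\pi$ factors through $\Pi/\Pi^N$. The composition $G\to W$ is
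\begin{equation}\label{diag}
g\mapsto\delta\Big(\prod_{b\in\Sigma}g_b\Big),
\end{equation}
which is injective.
\end{proof}

\subsection{Products of varieties}

We need Olshanskii's theorem in the form in which it is proved.

\begin{lm}[{\cite[Lemma 10.1 and the proof of Theorem 1.1]{O}}]\label{ol}
For every sufficiently large odd $n$ and every finitely generated recursively presented group $\bar G\in\B_n$, there are a finitely presented group $\Lambda$ and a homomorphism $\bar G\to\Lambda$ whose composition with $\Lambda\to\Lambda/\Lambda^n$ is injective. $\Box$
\end{lm}

The group $\Lambda$ is denoted by $\tilde G$ in \cite{O}. We use it for the quotient $G/G^n$, so that only $G^n$ has to be placed in the base of a wreath product. Since $G^n$ need not be finitely generated, we cannot simply impose the commutation of its copies as in Lemma \ref{emb1}. It has to be deduced from the machine too.

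\begin{lm}\label{emb2}
Let $n$, $e$, $\V$ be as in Theorem \ref{exact}, with $n_0$ large enough, and let $N=en$. Let $G=\langle A\mid R\rangle\in\V\B_n$, with $A$ finite and $R$ recursively enumerable. Then there are a finitely presented group $\Pi$, a group $W\in\V\B_n$, and homomorphisms $G\to\Pi/\Pi^N\to W$ with injective composition.
\end{lm}

\begin{proof}
{\bf 1. The group $W$.} If $9$ divides $n$, put $q=9$. Otherwise $n=n'$ or $n=3n'$, where $n'$ is composite and prime to $6$, and we let $q$ be the least prime divisor of $n'$. In both cases $q\ge5$ is a power of a prime $p$. For large $n$, the odd number $m=n/q$ is at least $665$. Take $B=B(2,m)$.

Let $K=G^n\in\V$. The group $\bar G=G/K$ is recursively presented. Take $\Lambda$ from Lemma \ref{ol} and put $L=\Lambda/\Lambda^n$. By the Kaloujnine--Krasner theorem \cite{KK}, $G$ embeds in $K\Wr\bar G$ compatibly with the projections onto $\bar G$. Hence
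$$G\le K\Wr L=K_1\rtimes L,\qquad K_1=K^L\in\V.$$
Write $a=\kappa_a\bar a$ for $a\in A$, where $\kappa_a\in K_1$ and $\bar a\in\bar G\le L$.

Let $U=\mathbb F_p^N$, let $\Sigma\subseteq U$ have cardinality $N$, and let
$$V=\mathbb F_p\oplus\mathbb F_p\oplus U\oplus U\oplus U .$$
The corresponding group $P$ has exponent $q$. Put $D_0=K_1^V\rtimes P$ and $D=D_0\rtimes L$, where $L$ acts on $K_1^V$ coordinatewise and centralizes $P$. The group $W$ has the normal subgroup $(K_1^V)^Q\in\V$. The quotient is $(P\Wr Q)\times L$, which has exponent $n=qm$. So $W\in\V\B_n$.

\medskip
{\bf 2. Application of the machine.} For $b,i\in U$, abbreviate the vector $(1,0,b,0,i)$ to $(b,i)$. We use all pairs
$$(e_{12}(1),e_{23}(b)),\qquad(e_{12}(1),e_{25}(b)),\qquad(e_{34}(1),e_{45}(\lambda)),$$
where $b\in U$ and $\lambda$ is a linear map $U\to U$. Their second members fix all vectors $(b,i)$. The finite group $Z$ contains all $e_{13}(b)$, $e_{15}(b)$ and $e_{35}(\lambda)$.

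Put $t(b)=e_{13}(b)$. It sends $(0,i)$ to $(b,i)$. For $b\ne b'$ and $i\in U$, choose $\lambda$ with $(b-b')\lambda=i$, and put $z(b,b',i)=e_{35}(\lambda)e_{15}(-b'\lambda)$. This element of $Z$ fixes all $(b',j)$ and sends $(b,0)$ to $(b,i)$.

Let $C$ consist of the elements $\bar a$ and $(\kappa_a)_\omega$, where $a\in A$ and $\omega\in U\times U$. Then (\ref{hyp}) holds. Denote the corresponding letters by $\bar{\mathbf a}$ and $\mathbf k_{a,\omega}$, and put $\mathbf x_a=\prod_{i\in\Sigma}\mathbf k_{a,(0,i)}$. For a family $g=(g_a)_{a\in A}$ and $u\in R$, let $u\{g\}$ be the result of the substitution $a\mapsto g_a\bar{\mathbf a}$ in $u$.

Apply Lemma \ref{key} to the recursively enumerable set of words
\begin{equation}\label{words}
u\{\mathbf x\}\quad(u\in R),\qquad\quad[\mathbf k_{a',\omega'}^{\,w},\mathbf k_{a,\omega}]\quad(\omega\ne\omega'),
\end{equation}
where $w$ runs over all words in the letters $\bar{\mathbf a}$. All these words are trivial in $D$. So in $\Pi$ they commute with every $\zeta_z$.

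\medskip
{\bf 3. Additional relations.} We use Remark \ref{add}. Add the generators and relations of $\Lambda$, mapping $\Lambda$ naturally to $L\le W$, and identify $\bar{\mathbf a}$ with the image of $\bar a\in\bar G$ in $\Lambda$. Then $u(\bar{\mathbf a})=1$ in $\Pi$ for all $u\in R$.

Add generators $\mathbf d_{a,b}$ $(a\in A,\ b\in U)$ with
$$\pi(\mathbf d_{a,b})=\delta\Big(\prod_{i\in\Sigma}(\kappa_a)_{(b,i)}\Big),$$
and put $\mathbf h_a=\mathbf x_a\mathbf d_{a,0}^{-1}$. Impose the following relations for all values of the indices with $b\ne b'$:
\begin{gather}
[\bar{\mathbf a},\zeta_z]=[\mathbf h_a,\zeta_z]=1\quad(z\in Z),\qquad
\mathbf d_{a,0}^{\,\zeta_{t(b)}}=\mathbf d_{a,b},\label{a1}\\
[\mathbf k_{a,(b',j)},\zeta_{z(b,b',i)}]=[\mathbf d_{a,b'},\zeta_{z(b,b',i)}]=1,\label{a2}\\
\mathbf d_{a,b}=\prod_{i\in\Sigma}\mathbf k_{a,(b,0)}^{\,\zeta_{z(b,b',i)}}\,\mathbf k_{a,(b,0)}^{-1}.\label{a3}
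\end{gather}
Relations (\ref{a1}) and (\ref{a2}) are preserved by $\pi$. Indeed, $L$ centralizes $P$, the function $\pi(\mathbf h_a)$ is trivial at $1$, and $t(b)$ and $z(b,b',i)$ act as described in item 2. In (\ref{a3}), the $i$-th factor maps to $\delta\big((\kappa_a)_{(b,i)}(\kappa_a)_{(b,0)}^{-1}\big)$. Since $\kappa_a^N=1$, this relation is preserved too.

\medskip
{\bf 4. Commutation.} Let $O\le\Pi$ be generated by the elements $\bar{\mathbf a}$. Let $\mathcal K_b$, $\mathcal D_b$ and $\mathcal H$ be the subgroups generated by the $O$-conjugates of all $\mathbf k_{a,(b,j)}$, of all $\mathbf d_{a,b}$, and of all $\mathbf h_a$, respectively. They are normalized by $O$. We claim that for $b\ne b'$,
\begin{equation}\label{comm}
[\mathcal D_b,\mathcal K_{b'}]=1,\qquad[\mathcal D_b,\mathcal D_{b'}]=1,\qquad[\mathcal H,\mathcal D_0]=1.
\end{equation}

Write $\mathbf k=\mathbf k_{a,(b,0)}$ and $\zeta=\zeta_{z(b,b',i)}$. By (\ref{a1}) and (\ref{a2}), $\zeta$ centralizes $\mathcal K_{b'}$ and $\mathcal D_{b'}$.

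Let $g=\mathbf k_{a',(b',j)}^{\,w}$ with $w\in O$. The commutator $[g,\mathbf k]$ is one of the words (\ref{words}), so $g^{\mathbf k}=g[g,\mathbf k]$ commutes with $\zeta$. Hence $g^{\mathbf k}=(g^{\mathbf k})^\zeta=g^{\mathbf k^\zeta}$, that is, $g$ commutes with $\mathbf k^\zeta\mathbf k^{-1}$. By (\ref{a3}), $g$ commutes with $\mathbf d_{a,b}$. Conjugating by $O$, we get the first equality.

By that equality with $b$ and $b'$ interchanged, $\mathbf k$ centralizes $\mathcal D_{b'}$. So does $\zeta$, and hence so does $\mathbf d_{a,b}$ by (\ref{a3}). This proves the second equality.

Finally, take $b\ne0$. The element $\mathbf h_a\in\mathcal K_0\mathcal D_0$ centralizes $\mathcal D_b$ by the first two equalities. By (\ref{a1}), conjugation by $\zeta_{t(b)}$ fixes $\mathbf h_a$ and maps $\mathcal D_0$ onto $\mathcal D_b$. The third equality follows.

\medskip
{\bf 5. The embedding.} Let $u\in R$. Since $u(\bar{\mathbf a})=1$, the element $u\{g\}$ is a product of $O$-conjugates of the $g_a^{\pm1}$, and the form of this product depends only on $u$. Therefore $u\{gg'\}=u\{g\}\,u\{g'\}$ whenever the families $g$ and $g'$ lie in two commuting subgroups normalized by $O$.

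By (\ref{comm}), $u\{\mathbf x\}=u\{\mathbf h\}\,u\{\mathbf d_0\}$. The element $\zeta_{t(b)}$ commutes with $u\{\mathbf x\}$ by item 2, and with $u\{\mathbf h\}$ by (\ref{a1}). So
$$u\{\mathbf d_b\}=u\{\mathbf d_0\}^{\zeta_{t(b)}}=u\{\mathbf d_0\}.$$
Put $\hat a=\big(\prod_{b\in\Sigma}\mathbf d_{a,b}\big)\bar{\mathbf a}$. Using (\ref{comm}) again, we obtain
$$u(\hat a)=\prod_{b\in\Sigma}u\{\mathbf d_b\}=u\{\mathbf d_0\}^N .$$

Thus $a\mapsto\hat a$ defines a homomorphism $G\to\Pi/\Pi^N$. Since $W\in\V\B_n\subseteq\B_N$, we can compose it with the map induced by $\pi$. The composition is the restriction to $G$ of the injective homomorphism
$$K_1\rtimes L\to W,\qquad\kappa l\mapsto\delta\Big(\prod_{\omega\in\Sigma\times\Sigma}\kappa_\omega\Big)\,l .$$
This proves the lemma.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorems \ref{main} and \ref{exact}]
All varieties in the two statements are given by recursively enumerable sets of identities. For $\V\B_n$, one substitutes products of $n$-th powers into the identities of $\V$. In a group finitely presented in such a variety, the set of words equal to $1$ is recursively enumerable. So its finitely generated subgroups are recursively presented.

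The converse in Theorem \ref{main} is Lemma \ref{emb1}. For Theorem \ref{exact}, take the homomorphisms $G\to\Pi/\Pi^{en}\to W$ of Lemma \ref{emb2}. The first one is injective, which gives (3). The second factors through the largest quotient of $\Pi$ lying in $\V\B_n$. Hence $G$ embeds in that quotient, which gives (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{cep}]
Let $H=\Pi/\Pi^N$ and $W=(G^V\rtimes P)\Wr Q$ be as in Lemma \ref{emb1}. For a normal subgroup $K$ of $G$, consider the composition
$$H\to W\to((G/K)^V\rtimes P)\Wr Q .$$
By (\ref{diag}), its kernel meets $G$ exactly in $K$.

The image of $g\in G$ in $W$ lies in $G^{V\times Q}$. It has $N$ coordinates equal to $g$, and the others are trivial. Conjugation in $W$ permutes the coordinates and conjugates each of them in $G$. So elements of $G$ that are conjugate in $H$ are conjugate in $G$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{solv}]
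Let $G=\langle A\mid R\rangle$. Take $B=\mathbb Z$ with $\psi(x)=2x$ and $o=1$. Let $P$ be the unitriangular group acting on $V=\mathbb Z^3$, and put $D=G^V\rtimes P$ and $L=1$. Then $W$ has derived length at most $l+3$.

Let $a_+\in G^V$ be equal to $a$ at the points $(1,0,j)$, $j\ge0$, and trivial elsewhere. Apply Lemma \ref{key} to $(a_+)_{a\in A}$, the set $R$, and the pair $(e_{12}(1),e_{23}(1))$. For $z=e_{13}(1)$ we have $a_+=a_+^z\,a_{(1,0,0)}$, and the two factors have disjoint supports. So we may add generators $\mathbf d_a$ with $\pi(\mathbf d_a)=\delta(a_{(1,0,0)})$ and the relations
$$\mathbf a=\mathbf a^{\zeta_z}\mathbf d_a,\qquad[\mathbf a^{\zeta_z},\mathbf d_{a'}]=1.$$
For $u\in R$ they give $u(\mathbf a)=u(\mathbf a)^{\zeta_z}u(\mathbf d)=u(\mathbf a)u(\mathbf d)$, whence $u(\mathbf d)=1$. Thus $a\mapsto\mathbf d_a$ defines a homomorphism $G\to\Pi$, and its composition with $\pi$ is injective. So $G$ embeds in the largest quotient of $\Pi$ of derived length at most $l+3$.
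\end{proof}

\begin{thebibliography}{99}
\bibitem{H} G. Higman, Subgroups of finitely presented groups, Proc. Roy. Soc. London Ser. A 262 (1961), 455--475.
\bibitem{I} S.V. Ivanov, On subgroups of free Burnside groups of large odd exponent, Illinois J. Math. 47 (2003), 299--304.
\bibitem{IO} S.V. Ivanov, A.Yu. Olshanskii, On finite and locally finite subgroups of free Burnside groups of large even exponents, J. Algebra 195 (1997), 241--284.
\bibitem{Kh} O. Kharlampovich, The word problem for the Burnside varieties, J. Algebra 173 (1995), 613--621.
\bibitem{KMS} O. Kharlampovich, A. Myasnikov, M. Sapir, Algorithmically complex residually finite groups, arXiv:1204.6506.
\bibitem{KT} E.I. Khukhro, V.D. Mazurov (eds.), Unsolved Problems in Group Theory. The Kourovka Notebook, arXiv:1401.0300.
\bibitem{KK} M. Krasner, L. Kaloujnine, Produit complet des groupes de permutations et probl\`eme d'extension de groupes III, Acta Sci. Math. (Szeged) 14 (1951), 69--82.
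\bibitem{M} M. Minsky, Computation: Finite and Infinite Machines, Prentice-Hall, 1967.
\bibitem{NN} B.H. Neumann, H. Neumann, Embedding theorems for groups, J. London Math. Soc. 34 (1959), 465--479.
\bibitem{O} A.Yu. Olshanskii, Subgroups of groups finitely presented in Burnside varieties, arXiv:1909.10113.
\bibitem{Sa} M.V. Sapir, On the word problem in periodic group varieties, Internat. J. Algebra Comput. 1 (1991), 115--126.
\bibitem{Sh} V.L. Shirvanyan, Embedding the group $B(\infty,n)$ in the group $B(2,n)$, Math. USSR-Izv. 10 (1976), 181--199.
\end{thebibliography}
\end{document}
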